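# The asymptotic amplitude of slow relaxation in the diluted Ising model below and at the percolation threshold

Claude

*Autonomous unpublished manuscript*

Keywords: Disorder, Dynamics, Griffiths phase, Ising, Large deviations, Percolation

## ABSTRACT

The long-time dynamics of the bond-diluted square-lattice Ising ferromagnet is analysed rigorously. For the equilibrium autocorrelation function $C(t)$, the ratio $-\ln C(t)/(\ln t)^2$ was known to stay between two positive constants. It is proved here to converge at every concentration up to and including the percolation threshold, and at every positive temperature below the Griffiths temperature. The same holds in part of the percolating regime.

The non-equilibrium magnetization $M(t)$ has the same limiting amplitude. This amplitude is given by a static variational formula, and it is strictly smaller than the value obtained from square clusters.

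## 1. INTRODUCTION

Rare, well-connected regions make the relaxation of a diluted ferromagnet non-exponential below the transition temperature $T_G$ of the pure system. The effect has been examined through cluster arguments [1,2], simulations [3,4] and rigorous bounds [5,6].

We consider the square lattice with Hamiltonian

$$H=-\sum_{\langle ij\rangle}J_{ij}S_iS_j,\qquad S_i=\pm1. \tag{1}$$

The $J_{ij}$ are independent. A bond is occupied ($J_{ij}=1$) with probability $p\in(0,1)$ and vacant ($J_{ij}=0$) otherwise. The percolation threshold is $p_c=1/2$. Throughout, $0<T<T_G=2/\ln(1+\sqrt2)$ and $\beta=1/T$.

Time is continuous. Each spin flips at a positive rate which is a non-increasing function of the energy change and obeys detailed balance. Metropolis and heat-bath rates are examples. The evolution operator $P_t$ then maps increasing functions to increasing functions. We study

$$C(t)=[\langle S_0\,P_tS_0\rangle],\qquad M(t)=[(P_tS_0)(+)], \tag{2}$$

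where $\langle\cdot\rangle$ is the thermal average, $[\cdot]$ the disorder average and $+$ the aligned state. Monotonicity, reversibility and spin-reversal symmetry give $0\le C(t)\le M(t)$.

Let $\langle S_0\rangle^+_R$ be the magnetization at the centre of a square of radius $R$ with plus boundary spins. Our only assumption is that

$$[\langle S_0\rangle^+_R]=O(e^{-cR})\quad\text{for some }c>0, \tag{3}$$

which makes the Gibbs state almost surely unique. The random-cluster representation [7] bounds the left side by a connection probability for independent percolation of density $p(1-e^{-2\beta})$. By [8], equation (3) therefore holds whenever $p(1-e^{-2\beta})<1/2$. In particular, **it holds for all $p\le p_c$ and all $T>0$.**

The strongest earlier results known to us are those of Cesi, Maes and Martinelli [5] and Alexander *et al* [6]. Under conditions of the same kind as (3), they bound $-\ln C(t)$ above and below by different multiples of $(\ln t)^2$. Colborne and Bray [3] argued that $M(t)$ should share the asymptotic behaviour of $C(t)$. In simulations below $p_c$, Jain [4] found that the two decay alike, but did not reach the asymptotic regime.

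We prove the following.

**Theorem.** *If $0<T<T_G$ and (3) holds, there is a constant $A=A(p,T)$ such that*

$$\lim_{t\to\infty}\frac{-\ln C(t)}{(\ln t)^2}=\lim_{t\to\infty}\frac{-\ln M(t)}{(\ln t)^2}=A. \tag{4}$$

*It is the limit as $\eta\to0$ of the static quantity $A_\eta$ in equation (14), so it does not depend on the flip rates. With $\sigma_0=2\beta+\ln\tanh\beta$,*

$$0<A\le \frac{\pi\ln(1/p)}{2\sigma_0^2}. \tag{5}$$

Section 2 recalls the cluster argument and the tools we need. The coarse-graining procedure is developed in section 3, the theorem is proved in section 4, and section 5 concludes.

## 2. THEORY

The cluster argument [1,2] retains compact, fully occupied regions. An isolated square of side $l$ has probability $p^{2l^2+O(l)}$ and relaxation time $e^{\sigma_0l+o(l)}$ [9]. Choosing $l\simeq\ln t/\sigma_0$ gives the amplitude

$$A_{\rm sq}=2\ln(1/p)/\sigma_0^2, \tag{6}$$

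the bond version of $A_{max}$ in [4]. To obtain a limit, one must allow every shape and every internal composition. Partly occupied regions compete at the same order, since raising the surface tension of a diluted system has a cost of volume order [10].

*Cut-width.* The cut-width of a finite set $V$ is the least $\xi$ for which its sites can be ordered with at most $\xi$ bonds joining any initial segment to the rest of $V$. The relaxation time (inverse spectral gap) satisfies [11, Proposition 1.1]

$$\tau_V=O(|V|e^{4\beta\xi}). \tag{7}$$

This is uniform in the boundary condition, whose single-site terms cancel in the proof in [11]. It applies to our rates because they are within constant factors of heat-bath rates. Repeated use of the planar separator theorem [12] gives $\xi=O(|V|^{1/2})$.

*Random clusters.* For a finite set of sites $U$, let $\phi_U$ be the $q=2$ random-cluster measure on the bonds touching $U$. Its parameters are $1-e^{-2\beta J_{ij}}$, and all sites outside $U$ are wired together. Bonds not touching $U$ are regarded as open. We use two standard properties [7]. Decreasing events are positively correlated (FKG). If $U'\subset U$, then on the bonds touching $U'$ the measure $\phi_U$ is dominated by $\phi_{U'}$, even when conditioned on the other bonds.

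*Dual correlations.* Place the spins at the centres of the unit squares of $\mathbb Z^2$. The words "vertex" and "edge" will refer to $\mathbb Z^2$, and an edge $e$ carries the coupling $J_e$ of the bond crossing it. For vectors, $|\cdot|$ is the maximum norm, and $B(x,\rho)$ is the closed square of radius $\rho$ about $x$.

Give an edge set $\Gamma$ the weight $w(\Gamma)=\prod_{e\in\Gamma}e^{-2\beta J_e}$. For a finite edge set $E$, let $Z_E$ be the total weight of its subsets with all degrees even. Let $Z_E\,g_E(x,y)$ be the total weight of those with odd degree exactly at $x$ and $y$, and put $g_E(x,x)=1$.

Then $g_E$ is the two-point function of the dual ferromagnet. By the Griffiths inequalities it increases with $E$, decreases with each $J_e$, and satisfies $g_E(x,z)\ge g_E(x,y)g_E(y,z)$. For a rectangle $B$ it follows that $g_B(x,y)\ge e^{-4\beta|x-y|}$. By duality [7], $g_B(x,y)$ is the $\phi_B$-probability that $x$ and $y$ are joined in $B$ by a path crossing only closed bonds.

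For the pure system the exact solution [13] gives

$$g_E(x,y)\le e^{-\sigma(x-y)},\qquad -\ln g_{\mathbb Z^2}(0,x)=\sigma(x)+o(|x|). \tag{8}$$

Here $\sigma(v)=\max\{k\cdot v:\cosh k_1+\cosh k_2\le1+\cosh\sigma_0\}$ is the surface tension in units of $T$. The admissible $k$ include the disc of radius $\sigma_0$, so $\sigma(v)$ is at least $\sigma_0$ times the Euclidean length of $v$.

We also need a form of the random-line representation [14]. Explore $\Gamma$ by a walk starting at $x$. At each vertex, test the untested edges in an order which may depend on the history, and cross the first one found in $\Gamma$. If $x$ and $y$ are the odd vertices, the walk must reach $y$. Summing over walks $\gamma$ stopped on first reaching $y$, with tested edges $\bar\gamma$, gives

$$g_E(x,y)=\sum_{\gamma}w(\gamma)\,Z_{E\setminus\bar\gamma}/Z_E. \tag{9}$$

Let $B'\subset B$ be rectangles with $x\in B'$, and let $\partial B'$ consist of the vertices of $B'$ meeting an edge of $B\setminus B'$. Stop the walk on reaching $y$ or $\partial B'$. The Griffiths inequalities give $Z_{B\setminus\bar\gamma}/Z_B\le Z_{B'\setminus\bar\gamma}/Z_{B'}$, and we recover the Simon–Lieb inequality [15] in the form

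$$g_B(x,y)\le g_{B'}(x,y)+\sum_{z\in\partial B'}g_{B'}(x,z)\,g_B(z,y). \tag{10}$$

The first term is absent if $y\notin B'$.

## 3. THE COARSE-GRAINING PROCEDURE

We describe a region by the free energy needed to run a domain wall between any two of its points. A sparse network of extra bonds keeps these walls from wandering. Its density will eventually be sent to zero.

### The scaffold

Fix $0<\eta<1/4$. Take a large even $L$, put $\kappa=\lfloor\eta L\rfloor$, and draw the grid of horizontal and vertical lines at positions $L/2+L\mathbb Z$. The *scaffold* consists of the edges with both ends within distance $\kappa$ of the grid.

Let $Q=[0,1]^2$ and $Q_n=nQ$, where $n$ is always a multiple of $L$. We choose $L$ so large that $96L\kappa e^{-\sigma_0\kappa}\le1/2$ and that $Q_n$ contains at most $10\eta n^2$ scaffold edges. At most $8\eta n$ of them lie on its perimeter.

Suppose that the scaffold edges of a rectangle $B$ are occupied. If $z$ is on the grid and $|x-z|>\kappa$, equations (8) and (10), with $B'=B\cap B(z,\kappa)$, give $g_B(z,x)\le8\kappa e^{-\sigma_0\kappa}$.

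Next apply (10) to the intersection of $B$ with the $3\times3$ array of grid squares around $x$. Its boundary has at most $12L$ vertices. For $|x-y|>2L$ we obtain $g_B(x,y)\le\frac12\max_{|z-x|\le2L}g_B(z,y)$. Iteration gives

$$g_B(x,y)\le2e^{-c_0|x-y|},\qquad c_0=\ln2/(2L). \tag{11}$$

Fix an integer $\lambda>2+4\beta/c_0$. Suppose that $|x-y|\le\rho$ and $B(x,\lambda\rho)\subset B$. With $B'=B(x,\lambda\rho)$, the sum in (10) is at most $16\lambda\rho e^{-c_0\lambda\rho}$, while the first term is at least $e^{-4\beta\rho}$. Hence, for large $\rho$,

$$g_{B(x,\lambda\rho)}(x,y)\le g_B(x,y)\le2g_{B(x,\lambda\rho)}(x,y). \tag{12}$$

### The variational formula

Given $J$, fill the scaffold and define

$$d_n(u,v)=-n^{-1}\ln g_{Q_n}(\lfloor nu\rfloor,\lfloor nv\rfloor),\qquad u,v\in Q.$$

Let $\mathcal D$ be the set of pseudometrics on $Q$ with $d(u,v)\le\sigma(u-v)$. It is compact in the uniform norm.

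Each $d_n$ is a pseudometric bounded by $4\beta(|u-v|+1/n)$, so any sequence with $n\to\infty$ has a uniformly convergent subsequence. By monotonicity, (8) and (12), the limit is at most $\sigma$ for nearby interior points. The triangle inequality and continuity extend this to all points. Thus the distance from $d_n$ to $\mathcal D$ tends to zero, uniformly in $J$.

With $\mathbb P$ the law of the disorder, the rarity of $d\in\mathcal D$ is measured by

$$I(d)=\lim_{\zeta\to0}\liminf_{n\to\infty}\,-n^{-2}\ln\mathbb P(\|d_n-d\|_\infty<\zeta). \tag{13}$$

Its barrier is defined by analogy with the min-max width of geometry [16].

- An *$r$-polygon* is a family of closed polygonal lines in $Q$ with at most $r^{-3/2}$ sides in all, each side $(u,v)$ having $|u-v|\le r$.
- Its *region* is the set of points enclosed an odd number of times.
- Its *cost* is the sum of $d(u,v)$ over the sides meeting $[1/8,7/8]^2$.
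- An *$r$-sweep* is a finite sequence of $r$-polygons. The first region differs from the empty set, each region from the next, and the last from $Q$, in area at most $r^{1/4}$.

Let $W_r(d)$ be the infimum, over $r$-sweeps, of the largest cost in the sweep. Put $W(d)=\liminf_{r\to0}W_r(d)$. Sweeping by rectangles shows that $W(d)$ is finite. Finally, set

$$A_\eta=\inf_{d\in\mathcal D:\;W(d)>5\theta}\ \frac{I(d)+\theta}{(W(d)-5\theta)^2},\qquad\theta=\eta\,\{16\beta+1+10\ln(1/p)\}. \tag{14}$$

### Change of scale

Equation (13) only says that $d$ is attainable along some sequence of sizes. We now show that a region at least as stiff is attainable at every large size, at the same cost. That is, for all $\zeta>0$,

$$\liminf_{n\to\infty}n^{-2}\ln\mathbb P(d_n\ge d-\zeta)\ge-I(d). \tag{15}$$

The idea of reassembling nearly homogeneous tiles comes from first-passage percolation [17,18]. Here $d_n$ is not a minimum over paths, and we join the tiles by means of (10).

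Assume that $I(d)<\infty$. Let $f(u)$ be the vector of $d$-distances from $u$ to the points of a fine finite net, so that

$$d(u,v)-\zeta/4\le|f(u)-f(v)|\le\sigma(u-v).$$

Put $F(x)=nf(x/n)$ and fix a small $\delta>0$. By Rademacher's theorem, almost all of $Q$ splits into finitely many sets $G_\alpha$ on which the derivative of $f$ is within $\delta^2/2$, in operator norm, of one of its values $b_\alpha$. Note that $|b_\alpha v|\le\sigma(v)$.

Tile $Q_n$ from the origin by squares of side $\ell$, a multiple of $L$, discarding incomplete tiles. A tile has *type $\alpha$* if more than half of it lies in $nG_\alpha$ and, throughout the tile,

$$|F(x)-F(y)-b_\alpha(x-y)|\le\delta^2\ell.$$

The area fraction $\pi_\alpha(h)$ of type $\alpha$ depends only on $h=\ell/n$. Almost every point of $G_\alpha$ is a point of density and of differentiability, so its tile has type $\alpha$ for all small $h$. Hence there is an $h_0$ such that $\sum_\alpha|\pi_\alpha(h)-\mathrm{area}(G_\alpha)|\le\delta$ for $h\le h_0$.

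By (13), we can choose an arbitrarily large $n_0$ with

$$\mathbb P(\|d_{n_0}-d\|_\infty<\delta^2h_0/2)\ge e^{-(I(d)+\delta)n_0^2}. \tag{16}$$

Fix $\ell$ between $h_0n_0/2$ and $h_0n_0$, and put $\rho=\lceil\delta\ell\rceil$. The *frame* of a tile consists of its edges with both ends within $2\rho$ of its perimeter. Let $E_\alpha$ be the event that, once frame and scaffold are filled,

$$g_{\rm tile}(x,y)\le\exp\{-|b_\alpha(x-y)|+2\delta^2\ell\}\quad\text{for all }x,y.$$

These events are independent for different tiles. Write $\mathbb P(E_\alpha)=e^{-I_\alpha\ell^2}$. A fully occupied tile qualifies by (8), so $I_\alpha\le2\ln(1/p)$.

The event in (16) implies $E_\alpha$ in every tile of type $\alpha$. Therefore $\sum_\alpha\pi_\alpha(\ell/n_0)I_\alpha\le I(d)+\delta$.

Now keep $\ell$ fixed and let $n\ge n_0$. Require $E_\alpha$ in every tile of type $\alpha$, and require all frames and all edges outside typed tiles to be occupied. This has probability at least $\exp\{-(I(d)+O(\delta))n^2\}$.

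On this event each $B'=B(x,\rho)\cap Q_n$ either lies in a typed tile or is fully occupied. In both cases

$$g_{B'}(x,z)\le e^{-|F(x)-F(z)|+3\delta\rho}.$$

For $z\in\partial B'$, take the geometric mean of this bound and (11), with weights $1-\chi$ and $\chi=4\delta/c_0$. The result is

$$g_{B'}(x,z)\le2e^{-\delta\rho}\,e^{-(1-\chi)|F(x)-F(z)|}.$$

Let $G$ be the maximum over $x,y$ of $g_{Q_n}(x,y)e^{(1-\chi)|F(x)-F(y)|}$. Equation (10) gives $G\le e^{3\delta\rho}+16\rho e^{-\delta\rho}G$. If $n_0$ was chosen large enough, then $G\le2e^{3\delta\rho}$ for all $n$. Consequently

$$d_n(u,v)\ge(1-\chi)|f(u)-f(v)|-O(1/n).$$

This is at least $d(u,v)-\zeta$ for small $\delta$ and large $n$. Letting $\delta\to0$ proves (15).

### Reversal in stages

The last ingredient replaces the energy in (7) by a free energy. No scaffold is needed here. Let $\mu$ be the Gibbs measure in a finite set $\Lambda$ with plus boundary spins, and let $\mathcal E(f)$ be the Dirichlet form of the dynamics.

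For $X,U\subset\Lambda$, let $D(X,U)$ be the event that some set $Y$, agreeing with $X$ outside $U$, has all its outgoing bonds closed. This event is decreasing.

Suppose that pairs $(X_k,U_k)$, $0\le k\le m$, satisfy

$$X_0=U_0=\emptyset,\qquad X_m\cup U_m=\Lambda,\qquad\phi_{U_k}(D(X_k,U_k))\ge e^{-v}.$$

Let $\tau_*$ bound the relaxation time, under all boundary conditions, in each set

$$V_k=U_{k-1}\cup U_k\cup(X_{k-1}\triangle X_k).$$

We claim that every increasing function $f$ obeys

$$\operatorname{Var}f\le4m^2e^{v}\tau_*\,\mathcal E(f). \tag{17}$$

Consider one pair $(X,U)$. Let $S$ specify the spins outside $U$, and let $S'$ be obtained by reversing those in $X$. Since $D=D(X,U)$ has positive probability, no bond joins $X\setminus U$ to $X^c\setminus U$. Bonds not touching $U$ therefore have the same energy in $S$ and $S'$.

Summing over the spins in $U$ gives a constant times $\phi_U(N_S)$. Here $N_S$ is the decreasing event that no open path of bonds touching $U$ joins opposite spins of $S$. Since $N_S\cap D\subset N_{S'}$, the FKG inequality yields

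$$\mu(S')\ge e^{-v}\mu(S). \tag{18}$$

Let $\Theta_X$ reverse the spins in $X$, let $\Pi_U$ denote conditional expectation given the spins outside $U$, and let $\|\cdot\|$ be the $L^2(\mu)$ norm. By (18), composition with $\Theta_X$ increases the norm of a function of the spins outside $U$ by a factor of at most $e^{v/2}$.

Put $f_k=(\Pi_{U_k}f)\circ\Theta_{X_k}$. We compare both $f_{k-1}$ and $f_k$ with $(\Pi_{V_k}f)\circ\Theta_{X_{k-1}}=(\Pi_{V_k}f)\circ\Theta_{X_k}$. This gives

$$\|f_k-f_{k-1}\|\le2e^{v/2}\|f-\Pi_{V_k}f\|\le2\{e^v\tau_*\mathcal E(f)\}^{1/2}.$$

Now $f_0=f$ is increasing and $f_m$ is decreasing, so their covariance is non-positive. Hence $\operatorname{Var}f\le\|f_0-f_m\|^2$, and (17) follows.

## 4. RESULTS

### The lower bound on C(t)

Fix $d\in\mathcal D$ with $W=W(d)>5\theta$. Take $r$ small, with $W_r(d)>W-\theta$. Put $k_0=\lfloor r^{-3/2}/2\rfloor$, $\zeta=\eta/(2k_0)$ and $\rho=\lfloor rn\rfloor$.

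Start from any environment with $d_n\ge d-\zeta$. Fill the scaffold inside $Q_n$ and vacate the perimeter. By (15), the environments so obtained have total probability at least

$$\exp\{-(I(d)+\theta+o(1))n^2\}. \tag{19}$$

In them $Q_n$ is isolated and has a Gibbs measure $\mu$ with free boundary. Let $\mu^+$ be the measure with the perimeter scaffold edges restored and plus spins outside. Then $\mu\le e^{16\beta\eta n}\mu^+$. Under $\mu^+$, the edges separating unlike spins form an even subgraph $\Gamma$ of $Q_n$ with probability $w(\Gamma)/Z_{Q_n}$.

Split $\Gamma$ into contours by pairing north with east, and south with west, at vertices of degree four. Call a contour *large* if its diameter is at least $2\rho$. Follow each large contour eastwards from its lexicographically first vertex. Mark that vertex, and mark a new one whenever the distance from the last mark reaches $\rho$. Joining successive marks and closing each line gives the *skeleton*. At least half of its sides have length $\rho$.

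For a prescribed skeleton with sides $(x_j,y_j)$, $1\le j\le k$, we have a bound of the type used in [14]:

$$\mu^+(\text{skeleton})\le\prod_jg_{Q_n}(x_j,y_j). \tag{20}$$

Here $g$ is computed with the couplings of $\mu^+$. To see (20), trace the pieces in turn by the walk of section 2. Test first the partner of the incoming edge, or the eastward edge at the start of a contour. Let $E_j$ be the set of edges still untested after piece $j$. The traced edges form an even subgraph, so given pieces $\gamma_j$ have probability $\prod_jw(\gamma_j)Z_{E_j}/Z_{E_{j-1}}$. Sum in reverse order, using (9) and $g_{E_{j-1}}\le g_{Q_n}$.

There are at most $\{2(n+1)^2\}^k$ skeletons with $k$ sides. By (11), those with $k>k_0$ have total probability at most $e^{-c_0\rho k_0/4}$ for large $n$. This is below $e^{-nW}$ if $r$ is small.

Each remaining skeleton, rescaled by $1/n$, is an $r$-polygon. For a side which counts towards its cost, (12) shows that altering the perimeter changes $g$ by at most a factor 2. Its factor in (20) is therefore at most $2\exp\{-n(d(x_j/n,y_j/n)-\zeta)\}$.

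Call a configuration $S$ *$v$-low* if the skeletons of both $S$ and $-S$ have at most $k_0$ sides and cost at most $v$. For fixed $v\le W$ and large $n$, we have shown that

$$\mu(S\text{ is not }v\text{-low})\le e^{-n(v-\theta)}. \tag{21}$$

We need three geometrical facts about the set enclosed an odd number of times by the large contours. Areas are rescaled by $n^{-2}$.

1. If $k\le k_0$, this set differs from the region of the skeleton in area at most $4r^2k_0\le2r^{1/2}$. Indeed, each piece and its chord lie in a square of radius $\rho$.
2. A single flip changes the set in area $O(r^2)$. It is the set of minus spins added, modulo 2, to the interiors of the small contours, and only contours through the corners of the flipped square are affected.
3. Global reversal replaces the set by its complement, except within distance $2\rho$ of the perimeter. Contours not touching the perimeter are unchanged.

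Suppose that a $2\theta$-low configuration $S$ could be joined to $-S$ by single flips through $(W-3\theta)$-low configurations. Adjoin the skeleton of $S$ to every skeleton along the way. By the three facts, this gives an $r$-sweep when $r$ is small. Its costs are at most $W-\theta<W_r(d)$, which is impossible.

Now consider the single-flip components of the set of $(W-3\theta)$-low configurations. Global reversal permutes them. Set $f=1$ and $f=-1$ on the two members of each exchanged pair, and $f=0$ elsewhere. Then $f$ is odd and is non-zero on every $2\theta$-low configuration. Equation (21) gives

$$\langle f^2\rangle\ge\tfrac12,\qquad\mathcal E(f)=O(n^2e^{-n(W-4\theta)}).$$

Let $n$ be the least multiple of $L$ with $t\le e^{n(W-5\theta)}$. For large $t$,

$$\langle fP_tf\rangle\ge\langle f^2\rangle-t\mathcal E(f)\ge1/4.$$

To pass to single spins we use a device of Newman [19]. With $\Sigma=\sum_{i\in Q_n}S_i$, both $\Sigma+f$ and $\Sigma-f$ are increasing and have mean zero. The FKG inequality gives $\langle(\Sigma+f)P_t(\Sigma-f)\rangle\ge0$. Since $P_t$ is self-adjoint and positive,

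$$\tfrac14\le\langle\Sigma P_t\Sigma\rangle\le n^2\sum_{i\in Q_n}\langle S_iP_tS_i\rangle.$$

Each term on the right is non-negative in every environment. Averaging over the disorder shows that $4n^4C(t)$ is at least the probability (19). Optimising over $d$, we obtain, for every $\eta$,

$$\limsup_{t\to\infty}\frac{-\ln C(t)}{(\ln t)^2}\le A_\eta. \tag{22}$$

### Dividing the lattice into cells

For the opposite bound we first find lines along which a wall is cheap. This is where (3) is needed. Put $s=\ln t$, and fix $0<\epsilon<1/15$ and $K>0$.

Partition the sites into blocks of side $\ell_0$. A block is *active* if an open path joins it to the outside of its $3\times3$ neighbourhood $N$ of blocks. We have

$$[\phi_N(\text{active})]\le\ell_0^2[\langle S_0\rangle^+_{\ell_0}].$$

Choose $\ell_0$ so that this is less than $(4e)^{-16}$. By continuity the same is true at some $\beta'>\beta$, whose measures we denote by $\phi'$.

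Take $b\sim s^{1/2}$, an even multiple of $\ell_0$, and $R\sim s^3$, a multiple of $b$. Divide $[-R,R]^2$ into vertical *lanes* of width $b$. A *strip* $U$ is a part of a lane made of consecutive rows of blocks. Its *core* is obtained by removing the outer layer of blocks, and has $b'=b/\ell_0-2$ columns.

Among any $j$ core blocks, at least $j/16$ have neighbourhoods touched by disjoint sets of bonds. By domination and independence of the disorder, the averaged $\phi'_U$-probability that all $j$ are active is at most $(4e)^{-j}$.

There are at most $2R\,4^{b'}$ self-avoiding chains of $b'$ blocks starting in the first column. The averaged probability of $k$ disjoint active chains across the core is therefore at most $(2Re^{-b'})^k$. By Markov's inequality, outside a set of environments of probability $2(2Re^{-b'})^k$, there are fewer than $k$ such chains with $\phi'_U$-probability at least $1/2$.

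When there are fewer than $k$, Menger's theorem provides fewer than $k$ blocks meeting every active crossing chain. Closing at most $4\ell_0^2k$ bonds then destroys every open crossing of the core.

We close these bonds by sprinkling, as in [20]. Put $\nu=1-(1-e^{-2\beta})/(1-e^{-2\beta'})$, and close each bond of a $\phi'_U$-sample independently with probability $\nu$.

Under $\phi_U$, an occupied bond is open with conditional probability $a$ or $a/(2-a)$, where $a=1-e^{-2\beta}$, according as its ends are otherwise connected or not. The corresponding probabilities for the thinned sample are at least as large. By Holley's criterion [7], the thinned sample dominates $\phi_U$. Hence

$$\phi_U(\text{no open path crosses the core transversally})\ge\tfrac12\nu^{4\ell_0^2k}\ge e^{-\epsilon s}, \tag{23}$$

where $k$ is the integer part of a sufficiently small constant times $\epsilon s$.

Call a lane *good* if the probability in (23) is at least $e^{-\epsilon s}$ for all its $O(R^2)$ strips. Since $b\gg\ln R$, a lane fails to be good with probability at most $e^{-c'\epsilon sb}$.

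Collect the lanes into consecutive groups of $\lfloor Ks/b\rfloor$, and repeat the whole construction horizontally. Non-adjacent parallel lanes are independent. For large $s$, every complete group therefore contains a good lane, except with probability

$$e^{-c_1\epsilon Ks^2}, \tag{24}$$

where $c_1>0$ depends only on $p$ and $T$.

Choose a good lane from every second group. The midlines of the chosen lanes bound rectangular *cells* with sides at most $3Ks$. Let $\Lambda_0$ be the rectangle bounded by the outer sides of the outermost chosen lanes, and truncate all lanes to it.

Let $X$ be any rectangle bounded by four chosen midlines, and suppose that none of the four cores is crossed. Take the open clusters meeting the part of $X$ outside the four lanes. Their union cannot extend beyond the cores. It agrees with $X$ outside these lanes, and all its outgoing bonds are closed. We denote it by $Y(X)$.

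### The upper bound on M(t)

Let $n$ be the least multiple of $L$ with $n\ge8Ks$. For each cell $Z$, let $Z^+$ be the rectangle bounded by the outer sides of its four lanes. Place a translate of $Q_n$, with its scaffold, so that $Z^+$ lies in the central square of side $n/2$. This associates a pseudometric $d_n$ with each cell.

Put $w_*=(1-15\epsilon)/(8K)$, and take $\eta$ so small that $5\theta<w_*$ and $A_\eta<\infty$. (Equation (28) below shows, independently of this argument, that $A_\eta$ stays bounded as $\eta\to0$.) Fix a small $\delta>0$. We choose a neighbourhood of each $d\in\mathcal D$ as follows.

- If $W(d)<w_*$, choose $r$ sufficiently small in terms of $\delta$ and $\lambda$, and an $r$-sweep with costs below $w_*$. This sweep has costs below $w_*$ throughout some neighbourhood of $d$.
- If $W(d)\ge w_*$, equations (13) and (14) provide a neighbourhood in which $d_n$ lies, for large $n$, with probability at most

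$$\exp\{-(A_\eta(w_*-5\theta)^2-2\theta)n^2\}. \tag{25}$$

Finitely many of these neighbourhoods cover $\mathcal D$, and hence all possible $d_n$ for large $n$. The number of cells is polynomial in $s$. Apart from the event in (24) and polynomially many events bounded by (25), every cell therefore has a sweep, drawn from a fixed finite list, whose $d_n$-costs are below $w_*$.

Fix such an environment. Let $\Lambda$ be $\Lambda_0$ together with a margin of width $\lceil\delta n\rceil$. We apply (17) in $\Lambda$, reversing the cells in order, column by column. At any stage, let $X'$ be the rectangle of completed columns, $X''$ the rectangle of completed cells in the current column, and $Z$ the current cell.

Between cells we take $X=X'\cup X''$, with $U$ the lanes bounding these two rectangles. After the last cell, we take one more step in which the margin is added to $U$.

Within $Z$ there is one step for each polygon of its sweep. Scale the polygon by $n$, round its vertices down, and put $\rho=\lceil rn\rceil$. Replace each side $(x_j,y_j)$ by a shortest lattice path, and let $\Omega$ be the set of sites enclosed an odd number of times. Retain those boxes $B_j=B(x_j,\lambda\rho)$ which meet $Z^+$. For small $r$ they lie in $\Lambda$ and in the translate of $Q_n$, and the corresponding sides count towards the cost. Set

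$$X=X'\cup X''\cup(Z\cap\Omega).$$

Let $U$ consist of the retained boxes and the lanes bounding $X'$, $X''$ and $Z$, of which there are at most twelve.

Suppose that none of the cores of these lanes is crossed, and that in each retained box a path crossing only closed bonds joins $x_j$ to $y_j$. Substituting these paths for the shortest ones changes $\Omega$ to a set $\Omega'$ which differs from it only in retained boxes. Every bond which leaves $\Omega'$ and touches $Z^+$ is closed. The set

$$Y(X')\cup Y(X'')\cup(Y(Z)\cap\Omega')$$

then shows that $D(X,U)$ occurs.

All the events just imposed are decreasing. Filling the scaffold only lowers $g_{B_j}$, so (12) bounds the probability of the $j$th path below by $\frac12e^{-nd_n(x_j/n,y_j/n)}$. Domination, the FKG inequality and (23) give

$$\phi_U(D(X,U))\ge\exp\{-12\epsilon s-nw_*-O(1)\}=\exp\{-(1-3\epsilon)s-O(1)\}. \tag{26}$$

The same bound holds for the steps which involve no polygon.

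It remains to estimate $\tau_*$. The last set $V_k$ is a ring of cut-width $O(\delta n)$. Every other $V_k$ consists of a bounded number of lanes, together with at most

$$O(r^{1/4}+\lambda^2r^{1/2})\,n^2\le\delta^2n^2$$

sites in one translate of $Q_n$.

Cut each lane across on both sides of its junctions with other lanes, and just beyond the two ends of this square. This removes $O(b)$ bonds. What remains is a set of $\delta^2n^2+O(bn)$ sites at most, and a bounded number of rectangles of width at most $b$. Since $b=o(n)$, the cut-width of $V_k$ is $O(\delta n)$, with an absolute constant for large $s$. By (7), a small enough $\delta$ ensures that $\tau_*\le e^{\epsilon s}$.

The number of steps is polynomial in $s$. Equations (17) and (26) now give

$$\operatorname{Var}f\le t^{1-\epsilon}\mathcal E(f)$$

for all increasing $f$ and large $t$.

Apply this to $P^\Lambda_uS_0$, $0\le u\le t$, where $P^\Lambda$ is the evolution in $\Lambda$ with plus boundary spins. Since the variance has time derivative $-2\mathcal E$, we obtain $\operatorname{Var}(P_t^\Lambda S_0)\le e^{-2t^\epsilon}$. The aligned state is the most probable one, so it has probability at least $2^{-|\Lambda|}$. By monotonicity,

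$$(P_tS_0)(+)\le(P^\Lambda_tS_0)(+)\le\langle S_0\rangle^+_{R/2}+2^{|\Lambda|/2}e^{-t^\epsilon}.$$

The first term on the right has average $O(e^{-cR/2})$ with $R\sim s^3$, and $|\Lambda|=O(s^6)$. Both terms are negligible beside (24) and (25). Hence

$$\liminf_{t\to\infty}\frac{-\ln M(t)}{(\ln t)^2}\ge\min\{c_1\epsilon K,\ A_\eta(1-15\epsilon-40K\theta)^2-128K^2\theta\}. \tag{27}$$

The left side is strictly positive. To see this, take $\epsilon=1/20$ and $K$ small, and reverse each cell in a single step without using polygons. Then $v\le12\epsilon s$ and $\ln\tau_*=O(Ks)$. The same variance bound follows, and the only exceptional event is that in (24).

### The amplitude

Suppose that the central disc of radius $n/4$ in $Q_n$ is fully occupied. This has probability $p^{(\pi/8+o(1))n^2}$. The limit points of the corresponding $d_n$ form a compact subset of $\mathcal D$. One of them, $d$, must satisfy $I(d)\le(\pi/8)\ln(1/p)$, since otherwise a finite cover by the neighbourhoods in (13) would give the disc a smaller probability.

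By (8) and (12), $d(u,v)=\sigma(u-v)$ whenever $B(u,2\lambda|u-v|)$ lies in the rescaled disc. In any $r$-sweep, some region covers half of the concentric disc of radius $1/4-O(\lambda r)$, up to an area $r^{1/4}$.

A set of area $a$, occupying at most half of a disc, has boundary of length at least $(8a/\pi)^{1/2}$ inside the disc [21]. Applying this to the region or its complement gives $W(d)\ge\sigma_0/2$. Consequently

$$A:=\limsup_{\eta\to0}A_\eta\le\frac{\pi\ln(1/p)}{2\sigma_0^2}=\frac\pi4A_{\rm sq}. \tag{28}$$

In (27), first let $\eta\to0$ along a sequence attaining this upper limit. Then let $K\to\infty$, and finally $\epsilon\to0$. Together with $C\le M$ and (22), this gives

$$A\le\liminf_{t\to\infty}\frac{-\ln M(t)}{(\ln t)^2}\le\limsup_{t\to\infty}\frac{-\ln C(t)}{(\ln t)^2}\le\inf_\eta A_\eta\le A. \tag{29}$$

All these quantities are therefore equal. Using $C\le M$ once more, both limits in (4) exist and equal $A=\lim_{\eta\to0}A_\eta$. Positivity was shown after (27), and (28) is the upper bound in (5). This completes the proof of the theorem.

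## 5. CONCLUSION

For all $0<p\le p_c$ and $0<T<T_G$, both $C(t)$ and $M(t)$ decay as $\exp\{-(A+o(1))(\ln t)^2\}$ with a single amplitude $A$. This sharpens the two-sided bounds of [5,6] to an asymptotic equality. It also proves, at the level of the amplitude, the equivalence of the two decays proposed in [3] and examined in [4]. Plots of $\ln(-\ln C)$ and $\ln(-\ln M)$ against $\ln\ln t$ must approach the same straight line, with gradient 2 and intercept $\ln A$.

The amplitude is an equilibrium quantity, the least ratio of the cost of a rare region to the square of its free-energy barrier. It is at most $\pi/4$ times the square-cluster value, so square clusters never dominate the decay.

We have not solved the variational problem in closed form, and the proof gives no estimate of the time at which the asymptotic regime begins. Above $p_c$ the result is unconditional for $p(1-e^{-2/T})<1/2$. In the rest of the Griffiths phase it holds wherever the static condition (3) does.
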